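\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PURE}{\textsc{Pure-Circuit}}
\newcommand{\NOT}{\textsc{Not}}
\newcommand{\AND}{\textsc{And}}
\newcommand{\PURIFY}{\textsc{Purify}}

\title{The Complexity of Trading Post Games with Linear Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of computing a pure Nash equilibrium of the Shapley--Shubik trading post game with linear utilities, also known as the proportional-share game or the lottery Blotto game.
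If the players take prices as given, this model is the linear Fisher market, which is solvable in polynomial time.
We show that approximate equilibrium computation is PPAD-complete when they anticipate their effect on prices.
Hardness holds with equal budgets and two interested players per good, and for a constant error if players bid only on goods that they value.
We also determine how much market power is needed for hardness.
With two interested players per good, suppose that some equilibrium gives no player more than a $\theta$ fraction of any good.
The problem is then solvable in polynomial time for every $\theta<(2+\sqrt2)/4\approx0.854$, and PPAD-hard for every larger $\theta$.
With any number of interested players, the algorithm works for $\theta\le0.827$.
In particular, duplicating every player makes the equilibrium unique and efficiently computable.
\end{abstract}

\section{Introduction}

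The trading post game is a basic strategic model of a market.
Each player divides a budget among divisible goods, and each good is shared out in proportion to the bids placed on it.
Shapley and Shubik~\cite{ss} proposed this rule to explain how prices form without an auctioneer.
The same game describes advertising competition~\cite{friedman}, the allocation of machines in shared clusters~\cite{flz}, and fair division with artificial money~\cite{bgm}.
It is also the Colonel Blotto game with divisible resources in which every battlefield is decided by a lottery~\cite{kkk}.

Most algorithmic work on this market assumes that players ignore their own effect on prices.
With linear utilities, the outcome is then the equilibrium of a linear Fisher market.
It is the optimum of a convex program~\cite{eg} and can be found in polynomial time~\cite{dpsv}.

A player who buys a large part of a good has no reason to ignore this effect, and the appropriate solution is then a Nash equilibrium.
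Feldman, Lai, and Zhang~\cite{flz} proved in 2005 that a pure equilibrium exists whenever every good interests at least two players.
They searched for equilibria with best-response heuristics.
Much is now known about the efficiency and fairness of these equilibria~\cite{flz,bgm}, but to our knowledge there is neither a polynomial-time algorithm for finding one nor a hardness result.
This leads to our question: does a linear market remain tractable when its buyers anticipate prices?

We show that it does not, unless PPAD is in polynomial time.
Computing an approximate pure equilibrium is PPAD-hard even if all budgets are equal, every good interests two players, and every player is interested in a bounded number of goods (Theorem~\ref{thm:hard}).
The error can be a constant if bids on worthless goods are excluded.
Otherwise it is inverse-linear in the number of players.

Hardness does not require any player to be close to a monopolist.
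Let
\[
  \theta^*=\frac{2+\sqrt2}{4}\approx0.854.
\]
For every $\theta>\theta^*$, we construct hard games in which all shares are at most $\theta$ in every equilibrium.
This constant is the best possible for games with two interested players per good.
If such a game has an equilibrium with shares at most a constant $\theta<\theta^*$, we compute it in time polynomial in the input size and the number of bits of precision (Theorem~\ref{thm:alg}).
For arbitrary games the algorithm works below $1/2+\sqrt{21}/14\approx0.8273$.
It therefore solves every game in which each player has a twin (Corollary~\ref{cor:twins}).

The difficulty in the reduction is that a good affects all of its bidders through one fixed, anonymous rule, whereas a gate must act in one direction.
Bichler and Ghosh~\cite{bg} overcame this difficulty in discrete winner-take-all Blotto games.
They pass each signal along a chain of auxiliary players, each of whom connects two battlefields through its budget constraint.
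Our reduction, like theirs, starts from \PURE{} and contains such chains.
Their players jump between discrete actions, and these jumps supply the logic of the gates.
Proportional sharing has no jumps, so our chains have a different task.
They are analog amplifiers, and they amplify exactly when the shares along them exceed $\theta^*$.

We also prove membership in PPAD for exponentially small errors (Theorem~\ref{thm:member}).
Section~\ref{sec:prelim} defines the model, and Section~\ref{sec:overview} describes the arguments informally.
The proofs follow in Sections~\ref{sec:hard}--\ref{sec:member}.

\subsection{Related Work}

The closest work on our model is that of Feldman, Lai, and Zhang~\cite{flz}.
In their example of two players with opposite values for two goods, further equilibria appear when the shares in the symmetric equilibrium pass $\theta^*$.
Thus the constant already occurs there, and our contribution is its role as a computational threshold.
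Br\^anzei, Gkatzelis, and Mehta~\cite{bgm} bound the Nash social welfare of trading post equilibria.
Proportional response dynamics use the same allocation rule, but converge to the price-taking equilibrium~\cite{zhang}.
Describing a single contest by the players' shares, as we do, is standard~\cite{ch}.

After~\cite{bg}, PPAD-hardness for discrete winner-take-all Blotto games was extended to five players by Pollatos and Kontogiannis~\cite{pk}, and to three players with common values by Bichler and Ghosh~\cite{bg2}.
These theorems concern mixed equilibria under a discontinuous allocation rule.
Ours concern pure equilibria of a concave game.

PPAD-hardness is known for several other strategic markets.
In the second-price pacing games of Chen, Kroer, and Kumar~\cite{ckk}, a winner's spending is set by the runner-up.
Our amplifier uses a smooth and much weaker form of this effect.
Recent results cover first-price auctions with correlated priors~\cite{cccps}, Bertrand networks~\cite{hs}, and network Cournot competition~\cite{hm}.
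Hajiaghayi and Mahdavi~\cite{hm} also separate a monotone regime from a hard one, according to the degree of the demand functions and the size of the markets.

We reduce from the \PURE{} problem of Deligkas, Fearnley, Hollender, and Melissourgos~\cite{dfhm}.
The analysis uses the Gale--Nikaido theorem~\cite{gn} and a density argument in the style of Cybenko~\cite{cybenko}.
Deriving uniqueness from monotonicity goes back to Rosen~\cite{rosen}, and solving monotone problems by the ellipsoid method to L\"uthi~\cite{luthi}.

\section{Model and Preliminaries}\label{sec:prelim}

There are $n$ players and $m$ goods.
Player $i$ has a budget $B_i>0$ and a value $v_{ij}\ge0$ for good $j$.
Its strategy is a vector of bids $b_i\in\R_{\ge0}^m$ with $\sum_j b_{ij}=B_i$.
The \emph{price} of good $j$ is $p_j=\sum_i b_{ij}$.
The \emph{share} of player $i$ is $x_{ij}=b_{ij}/p_j$, or $0$ if $p_j=0$.
Its utility is
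\[
  U_i(b)=\sum_j v_{ij}x_{ij}.
\]
Player $i$ is \emph{interested} in good $j$ if $v_{ij}>0$.
A bid on any other good is a \emph{stray} bid.
We assume that every player is interested in some good, and that every good has at least two interested players.
A pure Nash equilibrium then exists~\cite{flz}.
The game is \emph{bilateral} if every good has exactly two interested players.
A profile is \emph{$\theta$-balanced} if all shares are at most $\theta$.

\paragraph{Nash equilibrium and approximations.}
Let $\bar v_i=\sum_j v_{ij}$.
A pure profile $b$ is an \emph{$\eps$-NE} if
\[
  U_i(b_i',b_{-i})\le U_i(b)+\eps\bar v_i
  \qquad\text{for every player $i$ and strategy $b_i'$.}
\]
An NE is a $0$-NE.
In the computational problem, the budgets, the values, and $\eps$ are rationals written in binary, and the output is a rational $\eps$-NE.

One deviation will be used repeatedly.
In a \emph{$\tau$-shift to good $j$}, player $i$ multiplies all its bids by $1-\tau$ and adds $\tau B_i$ to its bid on $j$.
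A share $x$ of another good then falls by
\begin{equation}\label{eq:shift}
  \frac{\tau x(1-x)}{1-\tau x}\le\min\Bigl\{\tau,\ \frac{\tau}{4(1-\tau)}\Bigr\}.
\end{equation}
A small shift to a good of price zero wins the whole good, so all prices are positive in an NE.

\paragraph{Multipliers.}
For any profile, let
\[
  \lambda_i=\frac1{B_i}\sum_j v_{ij}x_{ij}(1-x_{ij}),
  \qquad\text{and let } z_i=-\log\lambda_i \text{ if } \lambda_i>0.
\]
Call player $i$ \emph{stationary} if $\lambda_i>0$, it makes no stray bids, and every good $j$ that interests it satisfies $p_j>0$ and
\[
  v_{ij}(1-x_{ij})/p_j\le\lambda_i,\qquad\text{with equality if }b_{ij}>0.
\]
We write $q(t)=e^t/(1+e^t)^2$ and $(t)_+=\max\{t,0\}$.

\begin{lemma}\label{lm:foc}
\begin{enumerate}
\item[(a)] Suppose that the goods that interest $i$ have positive prices, and that its share of one of them is below $1$. If $b_i$ is a best response, then $i$ is stationary.
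\item[(b)] Suppose that good $j$ receives no stray bids and that its interested players are stationary. Put $A_{ij}=v_{ij}e^{z_i}$. For these players,
\begin{equation}\label{eq:shares}
  x_{ij}=(1-p_j/A_{ij})_+,\qquad b_{ij}=A_{ij}x_{ij}(1-x_{ij}),
\end{equation}
and $p_j$ is the unique number for which these shares sum to $1$. If only $i$ and $k$ are interested, then
\begin{equation}\label{eq:bid}
  b_{ij}=v_{ij}e^{z_i}\,q\bigl(\log(v_{ij}/v_{kj})+z_i-z_k\bigr),
\end{equation}
and the argument of $q$ equals $\log(x_{ij}/x_{kj})$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:foc}.

\paragraph{Pure-Circuit.}
\begin{definition}[\cite{dfhm}]
An instance of \PURE{} has a set $V$ of variables and a set of gates, and each variable is an output of exactly one gate.
A solution assigns $0$, $1$, or $\bot$ to every variable, subject to the following rules.
\begin{itemize}
\item \NOT{} has one input and one output. If the input is a bit, the output is the other bit.
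\item \AND{} has two inputs and one output. The output is $0$ if some input is $0$, and $1$ if both inputs are $1$.
\item \PURIFY{} has one input and two outputs. At least one output is a bit. If the input is a bit, both outputs equal it.
\end{itemize}
\end{definition}
Finding a solution is PPAD-hard, even if the variables of each gate are distinct and each variable is an input of exactly one gate~\cite[Corollary~2.3]{dfhm}.
We assume both properties.

\section{Technical Overview}\label{sec:overview}

By Lemma~\ref{lm:foc}, the vector $z$ determines all bids.
Finding an equilibrium amounts to choosing $z$ so that every player spends exactly its budget.
Both the reduction and the algorithm work with these $n$ equations.

\subsection{Hardness}

Place players on a path, with one good of price $1$ between each pair of neighbors.
Let each player hold a share $\phi>1/2$ of the good on its left and a share $1-\phi$ of the good on its right.
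If the left neighbor of player $t$ becomes more aggressive, then $t$ spends more to defend its large share.
If the right neighbor does so, then $t$ retreats from its small share.
To first order, the budget equation of $t$ is
\[
  \phi(2\phi-1)\,z_{t-1}+4\phi(1-\phi)\,z_t-(1-\phi)(2\phi-1)\,z_{t+1}=0.
\]
A disturbance at the left end travels to the right with alternating sign.
It grows exactly when $(2\phi-1)^2>4\phi(1-\phi)$, that is, when $\phi>\theta^*$.

We use one long path for each variable, and its last player holds the value of the variable.
The beginning of the path is tied to the inputs of the gate by goods of very small value.
These goods hardly disturb the inputs, but after amplification they control the output.
This makes the gate directed.

To keep shares below $\theta$, every $z_i$ must remain close to zero, where the game is nearly linear.
The gates, however, need sharp thresholds.
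We obtain them by using many small goods with different value ratios, each of which contributes a translate of $q$.
Signed combinations of these translates approximate any continuous function of compact support, and the alternation along the path provides both signs.
The approximation is uniform on the whole real line.
The net signal entering a path is therefore small whatever its inputs do, which excludes unintended equilibria.

\subsection{Algorithm and Membership}

The map from $z$ to the vector of total bids is monotone at points where the shares are moderate.
The set of such points need not be convex.
We therefore alter the bid formula for shares above $\theta$, in a way that makes the map monotone everywhere.
A $\theta$-balanced equilibrium still solves the altered equations, and the ellipsoid method finds it.
For membership, we impose a tiny lower bound on bids, which makes projected gradient ascent a Lipschitz map.

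\section{Hardness of Approximate Equilibrium}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $\theta\in(\theta^*,1)$, there is a constant $\eps>0$ for which it is PPAD-hard to compute
\begin{enumerate}
\item[(i)] an $\eps$-NE without stray bids, or
\item[(ii)] an $(\eps/n)$-NE.
\end{enumerate}
Both statements hold for bilateral games with unit budgets in which each player is interested in $O(1)$ goods, the values come from a fixed finite set, and every NE is $\theta$-balanced.
\end{theorem}

The proof occupies this section.
Table~\ref{tab:params} lists its constants in the order in which they are chosen.
They depend on $\theta$ but not on the \PURE{} instance, so they can be built into the reduction.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
constant & choice & role\\\hline
$\phi$ & rational, $\theta^*<\phi<\min\{\theta,7/8\}$ & large share along a path\\
$s$ & sufficiently small & scale of the signals\\
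$M$ & sufficiently large & bound on the gate coefficients\\
$L$ & even and sufficiently large & length of a path\\
$\eta$, then $\eps$ & sufficiently small & errors
\end{tabular}
\caption{Constants of the reduction.}\label{tab:params}
\end{table}

\paragraph{Paths.}
Every variable has its own path of players $0,1,\dots,L$, each with budget $1$.
Player $L$ is the \emph{primary} player of the variable.
For $t=1,\dots,L$, \emph{path good} $t$ interests the left player $t-1$ and the right player $t$.
Table~\ref{tab:path} assigns reference bids $(l,r)$ to each path good.
Its value is $(l+r)^2/r$ for the left player and $(l+r)^2/l$ for the right player.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
good & $(l,r)$ & left value & right value & right share\\\hline
$1$ & $(1,\phi)$ & $(1+\phi)^2/\phi$ & $(1+\phi)^2$ & $\phi/(1+\phi)$\\
$2,\dots,L-2$ & $(1-\phi,\phi)$ & $1/\phi$ & $1/(1-\phi)$ & $\phi$\\
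$L-1$ & $(1-\phi,1/2)$ & $2(3/2-\phi)^2$ & $(3/2-\phi)^2/(1-\phi)$ & $1/(3-2\phi)$\\
$L$ & $(1/2,1)$ & $9/4$ & $9/2$ & $2/3$
\end{tabular}
\caption{The goods of a path. Every reference share, left or right, is at most $\phi$.}\label{tab:path}
\end{table}

For $z\in\R^{L+1}$, let $S_t(z)$ be the total that formula~\eqref{eq:bid} makes player $t$ bid on path goods.
At $z=0$ the formula gives the reference bids, so $S_t(0)=1$ for all $t$.

Suppose that at $z$, path good $t$ has price $p$ and right share $x$.
The logarithmic derivative of $q$ at $\log(x/(1-x))$ is $1-2x$.
Hence this good contributes the following block to rows and columns $t-1,t$ of the Jacobian of $S$:
\begin{equation}\label{eq:block}
  \begin{pmatrix}2px(1-x)&-\beta_t\\ \alpha_t&2px(1-x)\end{pmatrix},
  \qquad \alpha_t=px(2x-1),\quad \beta_t=p(1-x)(2x-1).
\end{equation}
Note that $\alpha_t\beta_t\ge0$.
From now on, $J$ is the Jacobian at $z=0$, the numbers $\alpha_t,\beta_t$ refer to $z=0$, and $d_t=J_{tt}$.
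Define
\[
  \kappa_1=d_1+\alpha_1\beta_1/d_0,\qquad \kappa_2=\alpha_2,\qquad \Gamma=-\kappa_1(J^{-1})_{L,1}.
\]
These numbers are rational, and $\kappa_1,\kappa_2$ are positive and independent of $L$.
Lemma~\ref{lm:linear} will show that $\Gamma$ is well defined, positive, and exponentially large in $L$.

\paragraph{Gate functions.}
Let $\sigma(y)=\max\{-1,\min\{1,8y\}\}$.
Fix a continuous $\chi:\R\to[0,1]$ of compact support that equals $1$ on $[-4,4]$.
To every variable $v$ we attach one of four functions:
\[
  f_v(y)=\chi(y)\cdot
  \begin{cases}
    -\sigma(y)&\text{if $v$ is the output of a \NOT{} gate,}\\
    \sigma(y)-1/2&\text{if $v$ is the output of an \AND{} gate,}\\
    \sigma(y+1/8)&\text{if $v$ is the first output of a \PURIFY{} gate,}\\
    \sigma(y-1/8)&\text{if $v$ is the second output of a \PURIFY{} gate.}
  \end{cases}
\]
Let $\mathrm{in}(v)$ be the set of inputs of the gate that outputs $v$.
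The next lemma is proved in Appendix~\ref{app:dense}.

\begin{lemma}\label{lm:dense}
Every continuous function of compact support on $\R$ is a uniform limit of rational linear combinations of the functions $t\mapsto q(\log a-t)$ with rational $a\in[1/2,2]$.
\end{lemma}

For each of the four functions, we can thus fix a finite set $T_v$ of rational pairs $(a,c)$, with $a\in[1/2,2]$ and $c\ne0$, such that
\begin{equation}\label{eq:approx}
  \Bigl|\sum_{(a,c)\in T_v}c\,q(\log a-t)-s f_v(t/s)\Bigr|\le\frac{s}{100}
  \qquad\text{for all }t\in\R.
\end{equation}
These sets do not depend on $L$.

\paragraph{Link goods.}
For every variable $v$, input $u\in\mathrm{in}(v)$, and pair $(a,c)\in T_v$, we add a \emph{link good}.
Let $k=1$ if $c>0$, and $k=2$ if $c<0$.
Player $k$ of the path of $v$ values the good at $\kappa_k|c|/\Gamma$.
The primary player of $u$ values it at $\kappa_k|c|/(a\Gamma)$.
All values not mentioned are zero, and the game is now complete.
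Each variable lies in at most two sets $\mathrm{in}(v)$, so each player is interested in $O(1)$ goods.
We take $L$ so large that each player's link goods have total value at most $1$.

\paragraph{Decoding.}
Given a profile, let $y_v=z_i/s$, where $i$ is the primary player of $v$.
Fix $y^+\in(1/4,3/4)$ and $y^-\in(-3/4,-1/4)$ such that $e^{-sy^+}$ and $e^{-sy^-}$ are rational.
We assign $1$ to $v$ if $y_v\ge y^+$, assign $0$ if $y_v\le y^-$, and assign $\bot$ in all other cases.
This only requires comparing $\lambda_i$ with two rational constants.

\paragraph{Analysis.}
We first study a single path, beginning with its linearization.
In the next two lemmas, the constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $\phi$.
We write $\one_t$ for the $t$-th unit vector.

\begin{lemma}\label{lm:linear}
The matrix $J$ is invertible.
There is a $g>1$, depending only on $\phi$, such that $|(J^{-1})_{tk}|=O(g^{t-k})$ for all $t,k$.
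Moreover, $\Gamma>0$ and $\Gamma=\Theta(g^L)$.
\end{lemma}

\begin{proof}
Row $t$ of the system $Jz=r$ is $\alpha_tz_{t-1}+d_tz_t-\beta_{t+1}z_{t+1}=r_t$, where terms with indices out of range are omitted.
We eliminate from the right.
Put $D_L=d_L$, $\tilde r_L=r_L$, and
\[
  D_{t-1}=d_{t-1}+\frac{\alpha_t\beta_t}{D_t},\qquad
  \tilde r_{t-1}=r_{t-1}+\frac{\beta_t}{D_t}\tilde r_t,\qquad
  g_t=\frac{\alpha_t}{D_t}.
\]
The system becomes $z_0=\tilde r_0/D_0$ and $z_t=\tilde r_t/D_t-g_tz_{t-1}$.
We have $D_t\ge d_t>0$, so $J$ is invertible.
No reference share equals $1/2$, so all $D_t$ and $|g_t|$ are $\Theta(1)$.
Also $g_t>0$ for $t\ge2$.

For $2\le t\le L-3$ we have $\alpha_t=\alpha$, $\beta_t=\beta$, and $D_t=d+\alpha\beta/D_{t+1}$, where
\[
  \alpha=\phi(2\phi-1),\qquad\beta=(1-\phi)(2\phi-1),\qquad d=4\phi(1-\phi).
\]
Since $\phi<7/8$, we have $\alpha\beta/d^2<9/28<1/2$.
Thus $D\mapsto d+\alpha\beta/D$ is a $1/2$-contraction of $[d,\infty)$.
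Let $D^*$ be its fixed point and $g=\alpha/D^*$.
The inequality $\phi>\theta^*$ says that $(2\phi-1)^2>4\phi(1-\phi)$, or equivalently $\alpha>d+\alpha\beta/\alpha$.
Hence $\alpha>D^*$ and $g>1$.

The contraction gives $|g_t-g|=O(2^{t-L})$ for $t\ge2$, and these errors have a bounded sum.
In addition, $|g_i\beta_i/D_i|=\alpha_i\beta_i/D_i^2\le1/2$ for all but $O(1)$ indices $i$.
Therefore, for all $\ell\le t$,
\[
  \prod_{\ell<i\le t}|g_i|=\Theta(g^{t-\ell}),\qquad
  \prod_{\ell<i\le t}\frac{|\beta_i|}{D_i}=O\bigl((2g)^{\ell-t}\bigr).
\]
Taking $r=\one_k$ gives
\[
  |(J^{-1})_{tk}|\le\sum_{\ell\le\min\{t,k\}}\frac1{D_\ell}
  \prod_{\ell<i\le k}\frac{|\beta_i|}{D_i}\prod_{\ell<i\le t}|g_i|
  =O\Bigl(g^{t-k}\sum_{\ell\le k}2^{\ell-k}\Bigr)=O(g^{t-k}).
\]
For $r=\one_1$, the recurrences give $z_1=d_0/(D_0D_1)$ and $z_L=z_1\prod_{i=2}^L(-g_i)$.
As $L$ is even, $z_L$ is negative and has size $\Theta(g^L)$.
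\end{proof}

Next we show that the nonlinear path subtracts two small inputs and amplifies their difference.
It is essential that the admissible output scale $s$ does not shrink as $L$ grows.

\begin{lemma}\label{lm:amp}
There are $s_0,C_0>0$, depending only on $\phi$, such that the following holds for all $s\in(0,s_0]$, all $M\ge1$, and all even $L\ge L_0(\phi,s,M)$.
Let $P,N:\R\to\R_{\ge0}$ be nondecreasing $C^1$ functions such that $P,N,P',N'$ are at most $M$ on $[-1,1]$.
Suppose that $\xi=P(0)-N(0)$ satisfies $|\xi|\le4s$, and let $0\le\delta\le M/\Gamma$.
Then the system
\begin{equation}\label{eq:system}
  S(z)+\frac{\kappa_1P(z_1)}{\Gamma}\one_1+\frac{\kappa_2N(z_2)}{\Gamma}\one_2+\delta e^{z_L}\one_L=(1,\dots,1)
\end{equation}
has exactly one solution in $\R^{L+1}$.
It satisfies $|z_L-\xi|\le s/50$ and $\|z\|_\infty\le C_0s$.
\end{lemma}

\begin{proof}
We begin with uniqueness.
By~\eqref{eq:block}, the Jacobian of the left side is tridiagonal at every point.
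Its diagonal is positive, and opposite off-diagonal entries have nonpositive product.
The three-term recurrence for tridiagonal determinants shows that all its principal minors are positive.
The Gale--Nikaido theorem~\cite{gn} states that a differentiable map with this property is injective on every box.
So there is at most one solution.

It remains to find a solution that satisfies the bounds.
The vector $w=\one_1+(\beta_1/d_0)\one_0$ satisfies $Jw=\kappa_1\one_1+\kappa_2\one_2$.
Let
\[
  z^\circ=-\frac{N(0)}{\Gamma}\,w-\frac{\xi\kappa_1}{\Gamma}\,J^{-1}\one_1.
\]
Then $Jz^\circ=-(\kappa_1P(0)\one_1+\kappa_2N(0)\one_2)/\Gamma$ and $z^\circ_L=\xi$.
System~\eqref{eq:system} is equivalent to $z=z^\circ-J^{-1}E(z)$, where
\begin{align*}
  E(z)={}&\bigl(S(z)-S(0)-Jz\bigr)+\delta e^{z_L}\one_L\\
  &+\frac{\kappa_1}{\Gamma}\bigl(P(z_1)-P(0)\bigr)\one_1+\frac{\kappa_2}{\Gamma}\bigl(N(z_2)-N(0)\bigr)\one_2.
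\end{align*}
Consider the box $Z=\{z:|z_t-z^\circ_t|\le(s/50)g^{t-L}\text{ for all }t\}$.
By Lemma~\ref{lm:linear}, its points satisfy
\[
  |z_t|=O(sg^{t-L})\quad(t\ge2),\qquad |z_t|=O(Mg^{-L})\quad(t\le3).
\]
In particular, $\|z\|_\infty\le C_0s\le1$ on $Z$ when $s$ is small and $L$ is large.

The Taylor remainder of $S_t$ is $O(\max_{|k-t|\le1}z_k^2)$.
Hence, on $Z$,
\[
  |E_t(z)|=
  \begin{cases}
    O(M^2g^{-2L})&\text{for }t\le2,\\
    O(s^2g^{2(t-L)})&\text{for }3\le t<L,\\
    O(s^2+Mg^{-L})&\text{for }t=L.
  \end{cases}
\]
A second application of Lemma~\ref{lm:linear} gives
\[
  |(J^{-1}E(z))_t|=O\Bigl(\sum_k g^{t-k}|E_k(z)|\Bigr)=O(s^2+M^2g^{-L})\cdot g^{t-L}.
\]
For small $s$ and then large $L$, this is at most $(s/50)g^{t-L}$.
So $z\mapsto z^\circ-J^{-1}E(z)$ maps $Z$ into itself, and Brouwer's theorem gives a solution in $Z$.
\end{proof}

We now fix the constants.
We take $s\le s_0$ so small that changing $\log(x/(1-x))$ by $2C_0s$ cannot move a share $x\le\phi$ above $\theta$.
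Let $c^*\ge1$ bound $\sum_{(a,c)\in T_v}|c|$ for all four gate functions, and let $M=4c^*(1+\kappa_1+\kappa_2)$.
Then we fix $L$.
From here on, constants may depend on all these choices.

The next lemma excludes degenerate profiles.
The counting argument in part~(c) resembles the reserve-battlefield argument of~\cite{bg}.

\begin{lemma}\label{lm:regular}
There are positive constants $\eps_0,p_0,c_0,C_1$ such that every $\eps'$-NE with $0\le\eps'\le\eps_0$ has the following properties.
\begin{enumerate}
\item[(a)] Every price is at least $p_0$.
\item[(b)] Every player has a path good on which the other players together bid at least $c_0$.
\item[(c)] The stray bids sum to at most $C_1\eps'n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_{\min}$ be the least positive value that the construction can use, and let $\bar v$ be a constant upper bound on all $\bar v_i$.

(a) Let $\tau=v_{\min}/(8\bar v)$ and $p_0=\tau/3$, and suppose that $p_j<p_0$.
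One of the two players interested in $j$ has share at most $1/2$.
A $\tau$-shift to $j$ raises this share to at least $3/4$.
By~\eqref{eq:shift}, the player gains at least $v_{\min}/4-\tau\bar v=v_{\min}/8$, which is impossible for small $\eps_0$.

(b) For player $t<L$ of a path, consider path good $j=t+1$ and the neighbor $t+1$.
For $t=L$, consider $j=L$ and the neighbor $L-1$.
By Table~\ref{tab:path}, the neighbor values $j$ at $2$ or more, and its other path good, if any, at $4$ or less.
Including link goods, its other values sum to at most $5$.

Let $c_0=p_0/100$, and suppose that the players other than $t$ bid less than $c_0$ on $j$.
The neighbor's share of $j$ is then at most $0.01$.
A $0.1$-shift to $j$ raises it to at least $0.1/1.11>0.09$.
By~\eqref{eq:shift}, the neighbor gains at least $2\cdot0.08-5/36>0.02$, which is again impossible.

(c) Let $\omega_i$ be the sum of the stray bids made by player $i$, let $W_j$ be the sum of those placed on good $j$, and let $W$ be their total.
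Let $j=j(i)$ be the good from~(b), and let $o=p_j-b_{ij}$, so that $c_0\le o\le1+W_j$.
Moving all stray bids of $i$ to $j$ gains
\[
  \frac{v_{ij}\,o\,\omega_i}{(b_{ij}+o)(b_{ij}+\omega_i+o)}
  \ge\frac{v_{\min}\,o\,\omega_i}{(1+o)^2}
  \ge\frac{v_{\min}c_0\,\omega_i}{2(2+W_j)}.
\]
Hence $\omega_i\le C\eps'(2+W_{j(i)})$ for a constant $C$.
Each good equals $j(i)$ for at most two players, so $W\le2C\eps'(n+W)$.
For $\eps_0\le1/(4C)$, this gives $W\le4C\eps'n$.
\end{proof}

The \emph{neighborhood} of a variable $v$ consists of the players on its path and the primary players of $\mathrm{in}(v)$.
The \emph{noise} at $v$ is the sum of the stray bids that are made by these players or placed on goods that interest them.

\begin{lemma}\label{lm:local}
There is a constant $\eta\in(0,\eps_0]$ with the following property.
In every $\eta$-NE, if the noise at $v$ is at most $\eta$, then $\lambda_i>0$ throughout the neighborhood of $v$, and
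\begin{equation}\label{eq:gate}
  \Bigl|y_v-\sum_{u\in\mathrm{in}(v)}f_v(y_u)\Bigr|\le\frac1{10}.
\end{equation}
Moreover, $|z_i|\le C_0s$ for every player $i$ in every NE.
\end{lemma}

\begin{proof}
First suppose that the noise at $v$ is zero and that all players in its neighborhood are stationary.
Let $z_0,\dots,z_L$ belong to the path of $v$, and define
\[
  P(t)=\sum_{u\in\mathrm{in}(v)}\ \sum_{(a,c)\in T_v:\,c>0}|c|\,e^t\,q(\log a+t-sy_u).
\]
Define $N$ in the same way from the pairs with $c<0$.
By~\eqref{eq:bid}, players $1$ and $2$ spend $\kappa_1P(z_1)/\Gamma$ and $\kappa_2N(z_2)/\Gamma$ on link goods.
By stationarity, the primary player $i$ spends $\delta e^{z_L}$ on link goods, where $\delta$ is the sum of $v_{ij}x_{ij}(1-x_{ij})$ over those goods.
The budget equations of the path are thus exactly~\eqref{eq:system}.

We check the hypotheses of Lemma~\ref{lm:amp}.
We have $0<q\le1/4$ and $|q'|\le q$.
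Hence $0\le P'\le2P$ everywhere, and $P\le ec^*/2$ on $[-1,1]$.
The same holds for $N$.
Also $\delta\le(\kappa_1+\kappa_2)c^*/\Gamma$.
By~\eqref{eq:approx}, $\xi=P(0)-N(0)$ is within $s/50$ of $s\sum_uf_v(y_u)$.
Since $|\sum_uf_v(y_u)|\le3$ for all real $y_u$, we get $|\xi|\le4s$.
Lemma~\ref{lm:amp} now gives $\|z\|_\infty\le C_0s$ and proves~\eqref{eq:gate} with $1/25$ in place of $1/10$.

In an NE there are no stray bids and every player is stationary, by Lemmas~\ref{lm:regular} and~\ref{lm:foc}(a).
This proves the last claim.

Now suppose that no $\eta$ works.
Take a sequence of counterexamples, each consisting of an instance, a profile, and a variable, with $\eta\to0$.
A neighborhood, together with the goods that interest its players, has one of finitely many forms.
Pass to a subsequence on which the form is fixed and the bids of the interested players on these goods converge.
The limit has zero noise and inherits parts~(a) and~(b) of Lemma~\ref{lm:regular}.

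Prices stay above $p_0$, so the utilities and the numbers $\lambda_i$ of the players in the neighborhood converge.
The utility of a fixed deviation also converges, provided that it bids a positive amount on every good of interest.
Such deviations approach the supremum of the player's utility.
Hence every player in the neighborhood plays a best response in the limit, and is stationary by Lemma~\ref{lm:foc}(a).
The limit therefore has positive multipliers and satisfies~\eqref{eq:gate} with $1/25$.
By continuity, the late terms of the sequence are not counterexamples.
\end{proof}

\paragraph{Gates.}
Let $\eps=\eta/\max\{1,C_1\}$, and consider a profile as in (i) or~(ii).
It is an $\eta$-NE, and its stray bids sum to at most $\eta$ by Lemma~\ref{lm:regular}(c).
Thus~\eqref{eq:gate} holds for every variable.
It follows that $|y_v|\le3.1$ for all $v$, so $\chi(y_v)=1$.
Recall that a variable decoded as $1$ has $y_v>1/4$, and that a variable with $y_v\ge9/10$ is decoded as $1$.
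The symmetric statements hold for $0$.

\medskip\noindent
$v=\NOT(u)$.
If $u$ is $1$, then $f_v(y_u)=-1$, so $y_v\le-9/10$ and $v$ is $0$.
The other case is symmetric.

\medskip\noindent
$w=\AND(u,v)$.
The sum in~\eqref{eq:gate} is $\sigma(y_u)+\sigma(y_v)-1$.
It equals $1$ if both inputs are $1$, and it is at most $-1$ if either input is $0$.

\medskip\noindent
$(v,w)=\PURIFY(u)$.
If $y_u\ge0$, then $f_v(y_u)=1$, and if $y_u\le0$, then $f_w(y_u)=-1$.
So one output is always a bit.
Both functions equal $1$ when $y_u\ge1/4$, and both equal $-1$ when $y_u\le-1/4$.
So a bit is copied to both outputs.

\medskip
The decoded assignment therefore solves the \PURE{} instance.
Finally, at $z=0$ all shares of path goods are at most $\phi$, and all shares of link goods are at most $2/3$.
In an NE, Lemmas~\ref{lm:foc}(b) and~\ref{lm:local} show that each $\log(x_{ij}/(1-x_{ij}))$ of an interested player is within $2C_0s$ of its value at $z=0$.
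By the choice of $s$, every NE is $\theta$-balanced.
This proves Theorem~\ref{thm:hard}.\qed

\paragraph{Stray bids.}
The factor $1/n$ in~(ii) has the same cause as in~\cite{bg}: small stray bids of many players can pile up on one good.
Lemmas~\ref{lm:regular}(c) and~\ref{lm:local} show that an arbitrary $\eps$-NE still satisfies all but an $O(\eps)$ fraction of the gates.
The factor can thus be removed if satisfying almost all gates is PPAD-hard.
This is a form of the PCP conjecture for PPAD~\cite{bpr}, for which a proof has been announced~\cite{pcp}.
None of our theorems relies on it.

\section{A Polynomial-Time Algorithm Below the Threshold}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Fix $\theta<\theta^*$ for bilateral games, or $\theta<1/2+\sqrt{21}/14$ for arbitrary games.
A game has at most one $\theta$-balanced NE.
If it has one, then an $\eps$-NE without stray bids, within distance $\eps$ of it, can be computed in time polynomial in the input size and $\log(1/\eps)$.
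\end{theorem}

By increasing $\theta$, we may assume that it is rational and at least $1/2$.
The hypothesis then says that $\theta(1-\theta)>1/8$ in the bilateral case and $\theta(1-\theta)>1/7$ in general.

\paragraph{Altered bids.}
For any $z\in\R^n$, let $A_{ij}=v_{ij}e^{z_i}$, and define prices, shares, and bids by~\eqref{eq:shares}.
Players who are not interested in a good bid zero on it.
Put
\[
  \hat b_{ij}(z)=
  \begin{cases}
    A_{ij}x_{ij}(1-x_{ij})&\text{if }x_{ij}\le\theta,\\
    A_{ij}\theta(1-\theta)&\text{if }x_{ij}>\theta,
  \end{cases}
  \qquad F_i(z)=\sum_j\hat b_{ij}(z)-B_i.
\]
Prices and shares are still those of~\eqref{eq:shares}, and are not recomputed from $\hat b$.
All these functions are continuous.
A line segment splits into finitely many pieces on which the sets $\{i:x_{ij}>0\}$ and $\{i:x_{ij}>\theta\}$ are constant, because these sets are determined by analytic inequalities.

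\begin{lemma}\label{lm:mono}
There is a constant $\gamma>0$ such that, if $z$ moves with constant velocity $d\in\R^n$, then in the interior of each piece every good $j$ satisfies
\[
  \sum_i d_i\,\hat b_{ij}'\ge\gamma\sum_i\hat b_{ij}d_i^2.
\]
\end{lemma}

\begin{proof}
We drop the index $j$ and sum over the $k\ge2$ players with positive shares.
Let $r_i=1-x_i=p/A_i$.
Then $\sum_ir_i=k-1$ and $p=(k-1)/\sum_iA_i^{-1}$.
Put
\[
  \mu=\frac{p'}{p}=\frac{\sum_ir_id_i}{k-1},\qquad w_i=d_i-\mu,
  \qquad\text{so that}\quad\sum_ir_iw_i=0.
\]
Differentiating $x_i=1-p/A_i$ and $b_i=px_i$ gives $b_i'=p(x_i\mu+r_iw_i)$.

Suppose first that all shares are at most $\theta$.
Then $\hat b=b$, and
\begin{equation}\label{eq:form}
  \frac1p\sum_id_ib_i'=\mu^2+\sum_ir_iw_i^2+\mu\sum_ix_iw_i.
\end{equation}
We have $\sum_ix_iw_i=\sum_i\bigl(x_i-r_i/(k-1)\bigr)w_i$.
The Cauchy--Schwarz inequality therefore gives
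\[
  \Bigl(\sum_ix_iw_i\Bigr)^2\le\Bigl(\sum_i\frac{x_i^2}{1-x_i}-\frac1{k-1}\Bigr)\sum_ir_iw_i^2.
\]
The function $\sum_ix_i^2/(1-x_i)$ is convex.
Over share vectors bounded by $\theta$, it is largest at $(\theta,1-\theta,0,\dots,0)$, where it equals $1/(\theta(1-\theta))-3$.
In a bilateral game $k=2$.
In both cases of the theorem, the first factor on the right is therefore at most a constant $R<4$.
Hence~\eqref{eq:form} is at least $(1-\sqrt R/2)(\mu^2+\sum_ir_iw_i^2)$.
Since $x_i\le6r_i$, we also have $\sum_ix_id_i^2\le12(\mu^2+\sum_ir_iw_i^2)$.
This proves the claim with $\gamma=(1-\sqrt R/2)/12$.

Suppose now that some share exceeds $\theta$, say $x_1$.
Then $\hat b_1'=\hat b_1d_1$ and $\hat b_1\ge b_1\ge pr_1$.
Every other player has $x_i\le r_i$, so
\begin{align*}
  \frac1p\sum_{i\ne1}d_ib_i'
  &=\sum_{i\ne1}\bigl(r_iw_i^2+x_iw_i\mu+x_i\mu^2\bigr)-r_1w_1\mu\\
  &\ge\frac34\sum_{i\ne1}x_id_i^2-\frac14r_1d_1^2.
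\end{align*}
Here we used $w^2+w\mu+\mu^2\ge\frac34(w+\mu)^2$ and $w\mu\le\frac14(w+\mu)^2$.
Multiplying by $p$ and adding $\hat b_1d_1^2$ proves the claim with the factor $3/4\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Below, $\poly$ denotes a polynomial in the input size and $\log(1/\eps)$, and norms are Euclidean.
Let $b^*$ be a $\theta$-balanced NE.
By Lemma~\ref{lm:foc}, all players are stationary, and their vector $z^*$ satisfies $\hat b(z^*)=b^*$ and $F(z^*)=0$.
Stationarity also gives
\[
  \frac{(1-\theta)\max_jv_{ij}}{\sum_kB_k}\le\lambda_i\le\frac{\bar v_i}{4B_i}.
\]
So we know a box $Z$, with coordinates bounded by $\poly$, that contains the unit ball around $z^*$.

Each price is nondecreasing and homogeneous of degree one in the numbers $A_{ij}$, so $\log p_j$ is $1$-Lipschitz in $z$.
Thus $\hat b$ and $F$ are bounded by $2^{\poly}$ and are $2^{\poly}$-Lipschitz on $Z$.
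They can be evaluated to polynomially many bits by sorting the $A_{ij}$ of each good.

Let $B_{\min}=\min_iB_i$.
Within a known radius $\rho_0=2^{-\poly}$ of $z^*$, we have $\sum_j\hat b_{ij}\ge B_{\min}/2$ for all $i$.
Sum Lemma~\ref{lm:mono} over the goods and integrate from $z^*$ to any $z\in\R^n$.
With $\gamma'=\gamma B_{\min}/2$, we obtain
\begin{equation}\label{eq:strong}
  F(z)\cdot(z-z^*)\ge\gamma'\,\|z-z^*\|\,\min\{\|z-z^*\|,\rho_0\}.
\end{equation}
So $z^*$ is the only zero of $F$, which proves uniqueness.

Fix a target radius $\rho=2^{-\poly}\le\rho_0$, and run the central-cut ellipsoid method~\cite{gls} from a ball containing $Z$.
If the current center $z$ lies outside $Z$, cut parallel to a violated facet.
Otherwise compute an approximation $\tilde F$ of $F(z)$ with error at most $\gamma'\rho/4$.
If $\|\tilde F\|\le\gamma'\rho/2$, stop.
In that case~\eqref{eq:strong} gives $\|z-z^*\|<\rho$.

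If we do not stop, then $\|F(z)\|\ge\gamma'\rho/4$.
The Lipschitz bound gives $\|z-z^*\|\ge2^{-\poly}$, so the right side of~\eqref{eq:strong} is at least $2^{-\poly}$.
If $\tilde F$ is computed to enough bits, the halfspace $\{z':\tilde F\cdot(z'-z)\le0\}$ therefore contains a fixed ball of radius $2^{-\poly}$ around $z^*$.
We cut with this halfspace.
Every ellipsoid contains that ball, so the method stops after polynomially many steps.

Finally, approximate $\hat b(z)$ by nonnegative rationals, keeping stray bids at zero, and rescale each player's bids to its budget.
The result is within $2^{\poly}\rho$ of $b^*$, where the factor does not depend on $\rho$.
At $b^*$, the opponents of any player bid at least $(1-\theta)p_j$ on good $j$, and $p_j\ge2^{-\poly}$ by~\eqref{eq:shares}.
Near $b^*$, the gain from any deviation is therefore $2^{\poly}$-Lipschitz in the profile.
A suitable choice of $\rho$ completes the proof.
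\end{proof}

Replication is the usual way to relate trading post equilibria to competitive ones~\cite{ss}.
For computation, one extra copy of each player is already enough.

\begin{corollary}\label{cor:twins}
Suppose that for every player there is another with the same budget and values.
Then the game has a unique NE, and it can be approximated in time polynomial in the input size and $\log(1/\eps)$.
\end{corollary}

\begin{proof}
Consider twins $i,i'$ in an NE.
If $i$ had share $1$ of every good that interests it, then $i'$ would make only stray bids, contrary to Lemma~\ref{lm:foc}(a).
So all players are stationary.
Both $\lambda_i$ and $\lambda_{i'}$ solve
\[
  \sum_{j:\,v_{ij}>0}p_j(1-\lambda p_j/v_{ij})_+=B_i.
\]
The left side is strictly decreasing in $\lambda$ wherever it is positive.
Hence the twins have equal multipliers and equal shares.
Every NE is thus $1/2$-balanced, and Theorem~\ref{thm:alg} applies.
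\end{proof}

\section{Membership in PPAD}\label{sec:member}

We use the following case of a result of Etessami and Yannakakis~\cite[Proposition~2.2]{ey}.
Suppose that an instance determines, in polynomial time, a rational polytope $X$ and a map $T:X\to X$.
Suppose that $T$ is $2^{\poly}$-Lipschitz and can be evaluated at rational points in polynomial time.
Then, given $\nu>0$ in binary, finding a rational $b\in X$ with $\|T(b)-b\|\le\nu$ is in PPAD.

\begin{theorem}\label{thm:member}
For $\eps\in(0,1)$ given in binary, computing an $\eps$-NE without stray bids is in PPAD.
Consequently, both problems in Theorem~\ref{thm:hard} are PPAD-complete.
\end{theorem}

\begin{proof}
Scale the values so that $\bar v_i=1$.
Let $X_i$ consist of the strategies of player $i$ that make no stray bids and bid at least $\eps B_i/(2m)$ on every good of interest.
Let $X=\prod_iX_i$, and let $H_i(b)$ be the gradient of $U_i$ in $b_i$.
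All prices on $X$ are at least $2^{-\poly}$.
So $H$ is a rational map that is bounded by $2^{\poly}$ and is $2^{\poly}$-Lipschitz.
Let $T(b)$ be the Euclidean projection of $b+H(b)$ onto $X$.
Each $X_i$ is a translated simplex, so $T$ can be computed exactly by sorting.

Suppose that $\|T(b)-b\|\le\nu$.
For $b_i'\in X_i$, the projection satisfies $(b_i+H_i-T_i)\cdot(b_i'-T_i)\le0$.
Since $U_i$ is concave in $b_i$,
\[
  U_i(b_i',b_{-i})-U_i(b)\le H_i\cdot(b_i'-b_i)\le\nu(\|H_i\|+2B_i).
\]
This is at most $\eps/2$ for a suitable $\nu=2^{-\poly}$.
Now let $b_i''$ be any strategy.
Some $b_i'\in X_i$ bids at least $(1-\eps/2)b_{ij}''$ on every good $j$ of interest.
By~\eqref{eq:shift}, its utility is at most $\eps/2$ below that of $b_i''$.
Hence $b$ is an $\eps$-NE.
\end{proof}

\section{Conclusion and Open Problems}

Price anticipation turns the linear Fisher market into a PPAD-complete problem.
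For bilateral games, the transition from polynomial time to hardness occurs at the share $(2+\sqrt2)/4$.

When goods may interest many players, our results place the transition between $0.827$ and $0.854$, and its exact location is open.
We have not treated the boundary case $\theta=\theta^*$.
Our constant $\eps$ comes from a compactness argument, and an explicit value would be of interest.
It is also open whether computing an exact equilibrium is FIXP-complete.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lm:foc}}\label{app:foc}

(a) The utility is differentiable at $b_i$.
Its partial derivative is $v_{ij}(1-x_{ij})/p_j$ on goods of interest, and zero on the other goods.
At a maximum over the simplex, every positive bid is on a good with the largest partial derivative.
Call this derivative $\lambda$.
It is positive because some share of a good of interest is below $1$, so there are no stray bids.
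Multiplying by $b_{ij}$ and summing gives $\lambda B_i=\sum_jv_{ij}x_{ij}(1-x_{ij})$.
Thus $\lambda=\lambda_i$.

(b) Stationarity says that $1-x_{ij}\le p_j/A_{ij}$, with equality if $x_{ij}>0$.
This gives the formula for $x_{ij}$, and $b_{ij}=p_jx_{ij}$ gives the formula for $b_{ij}$.
The sum $\sum_i(1-p/A_{ij})_+$ over the interested players is at least $2$ at $p=0$, and decreases strictly until it vanishes.
So it equals $1$ at exactly one $p$.
Every share is below $1$, so if only $i$ and $k$ are interested, both have positive shares.
Solving for $p_j$ gives $x_{ij}=A_{ij}/(A_{ij}+A_{kj})$, and~\eqref{eq:bid} follows.\qed

\subsection{Proof of Lemma~\ref{lm:dense}}\label{app:dense}

We show that these functions span a dense subspace of $C_0(\R)$.
Rational coefficients then suffice because $q$ is bounded.
If the span is not dense, the Hahn--Banach and Riesz theorems give a nonzero finite signed measure $\nu$ such that
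\[
  G(r)=\int q(r-t)\,d\nu(t)
\]
vanishes at $r=\log a$ for all rational $a\in[1/2,2]$.
The function $q$ is bounded and holomorphic on the strip $|\operatorname{Im}t|<1$.
So $G$ is real analytic, and it vanishes identically.
Taking Fourier transforms gives $\hat q\,\hat\nu=0$.
But $q$ is the logistic density, and its Fourier transform $\pi\omega/\sinh(\pi\omega)$ has no real zeros.
Hence $\hat\nu=0$, and so $\nu=0$, a contradiction.\qed

\end{document}
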